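\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\title{Buying Just Enough Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much differential privacy an analyst must buy from each individual in order to estimate a sum of private bits. Ghosh and Roth, and later work, answered this question up to constant factors. We remove these factors:
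\begin{enumerate}
\item We prove the optimal form of the main theorem of Ghosh and Roth, for every population size, error bound, failure probability and number of exempted individuals. At their parameters, the constant $1$ improves to the sharp value $2\ln(9/2)$.
\item For an arbitrary vector of privacy levels, we give a formula for the best error, correct to within an \emph{additive} $1/2$, when the probabilities of overestimating and underestimating are bounded separately. When only their sum is bounded, we give an asymptotic approximation scheme. In both cases the exact problem is coNP-hard.
\end{enumerate}
We then derive auctions that compete with \emph{all} truthful mechanisms under a prior on costs, and a prior-free budgeted auction that is asymptotically optimal when the two tails are bounded separately.
\end{abstract}

\section{Introduction}

An analyst who pays people for the use of their data needs to know what to order. In the market of Ghosh and Roth \cite{GR11}, each of $n$ individuals holds a bit $b_i$, the analyst wants to learn $s=\sum_i b_i$, and individual $i$ is paid for suffering a differential privacy loss $\eps_i$. Their main theorem \cite[Theorem 3.1]{GR11} says that an estimate with error below $\alpha n/4$ with probability $2/3$ requires $\eps_i\ge 1/(\alpha n)$ for at least $(1-\alpha)n$ individuals. They also show that this purchase suffices for error $(\frac12+\ln 3)\alpha n$, which is about $6.4$ times larger.

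In a market, a constant factor in the privacy parameter is a constant factor in the bill. The gap therefore leaves three questions open:
\begin{enumerate}
\item What is the true threshold, and how does it depend on the number of individuals who are allowed to fall below it?
\item An analyst may buy different amounts from different people. What accuracy does an arbitrary purchase $(\eps_1,\ldots,\eps_n)$ allow?
\item The auctions of \cite{GR11} are optimal among fixed-price mechanisms. Ghosh and Roth ask for this benchmark to be justified or improved. Can an auction compete with every truthful mechanism, whatever estimator it uses?
\end{enumerate}

\subsection{Two Ways to Measure Accuracy}

We call an estimate $\hat s$ \emph{$(k,\beta)$-accurate} if $|\hat s-s|\ge k$ has probability at most $\beta$ on every database. With $\beta=1/3$ this is the definition of \cite{GR11}. We also use the equal-tailed convention for confidence intervals: $\hat s$ is \emph{$(k,\gamma)$-accurate in each tail} if the events $\hat s\ge s+k$ and $\hat s\le s-k$ each have probability at most $\gamma$. The notions differ by at most a factor of two in the failure probability. Since $s$ is an integer, our bounds are stated in terms of the \emph{width} $w=\lceil 2k\rceil$.

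\subsection{Results}

Our first result is the optimal form of the Ghosh--Roth theorem. For all $w\le m\le n$ and $0<\beta<1$, Corollary \ref{cor:threshold} identifies the largest $\eps^*$ such that every $(k,\beta)$-accurate algorithm has $\eps_i\ge\eps^*$ for all but $m-1$ individuals. It is given exactly by a one-dimensional recursion, and for $\beta<1/2$ it satisfies
\[
\frac{2\lambda}{w+1}\le\eps^*\le\frac{2\lambda}{w},
\qquad\text{where}\quad
\lambda=\ln\left(\frac1\beta\cos\frac{\pi}{\lfloor m/w\rfloor+2}\right).
\]
We obtain this from an exactly optimal estimator for purchases that take a common amount from some individuals and nothing from the rest (Theorem \ref{thm:exact}).

We also treat arbitrary purchases. Let $W$ be the least number such that the $W$ smallest privacy levels sum to at least $2\ln\frac1{2\gamma}$. The least width achievable with probability $\gamma$ in each tail is either $W-1$ or $W$ (Corollary \ref{cor:width}). No assumption on the levels is needed. For $(k,\beta)$-accuracy with fixed $\beta<1/2$ and $\delta>0$, we construct in polynomial time an estimator whose error is at most $1+\delta$ times the optimum plus a constant. It relaxes neither the privacy levels nor the failure probability (Theorem \ref{thm:scheme}). One would like an exact, efficiently checkable criterion for all purchases. Unless $\mathrm{P}=\mathrm{NP}$ there is none, for either notion (Theorem \ref{thm:hard}).

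Finally we turn to auctions with linear costs. For an analyst with a budget, we give a truthful prior-free auction. On any instance where some envy-free outcome achieves equal-tailed width $w$, it achieves width $w+O(\sqrt w\ln 2w)$. When costs are i.i.d., it competes in the same way, in expectation, with every truthful mechanism. For an analyst with an accuracy target $k$ and independent priors on costs, we give auctions that pay no more in expectation than any truthful mechanism meeting the target. Their error is $k+\frac12$ in the equal-tailed sense, and $(1+\delta)k$, for large $k$, in the sense of \cite{GR11}.

\subsection{Related Work}

\subsubsection{Estimation with Individual Privacy Levels}
The closest results lose constant factors. Dandekar, Fawaz and Ioannidis \cite{DFI12} extend the trade-off of \cite{GR11} to weighted sums under squared error. Their \emph{privacy index}, the largest weight of a set whose privacy levels sum to less than $1/2$, is the precursor of our $W$. Chaudhuri and Courtade \cite{CC25} determine the minimax error of an empirical mean at a given failure probability up to a universal constant, using weighted Laplace estimators. Sun et al.\ \cite{SDQY24} study counts and sums through personalized truncation.

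The estimator in Theorem \ref{thm:sufficient} weights each bit by its privacy level, capped at a threshold. This device is known from the estimation of a population mean from i.i.d.\ samples \cite{FMMO24,CMC25}, where Cyffers and Ziani \cite{CZ26} compare it with using a single level. Our contribution is the choice of cap and centering, together with a lower bound that matches to within one individual. Matching an affine estimator against a hardest one-dimensional subproblem follows Donoho \cite{Don94}.

\subsubsection{Exactly Optimal Mechanisms}
When all levels are equal, an optimal private count can be obtained by post-processing the geometric mechanism \cite{GRS12,GS10}. In the minimax case the post-processing solves a linear program. Rassouli and Varasteh \cite{RV26} recently gave a closed form for the minimax probability of reporting the exact count, also under approximate privacy. This covers the case $w=1$, $z=0$ of Theorem \ref{thm:exact}.

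Our proof of that theorem uses the Tulap distribution of Awan and Slavkovi\'c \cite{AS18}. Its risk-equalizing thresholds are in the spirit of Zeytinoglu and Mintz's fixed-size confidence procedures for a bounded location parameter \cite{ZM84}. The two-output algorithm in Theorem \ref{thm:hard} is of the kind studied by Torkamani et al.\ \cite{TES22}. Murtagh and Vadhan \cite{MV16} used partition problems to prove hardness of optimal composition.

\subsubsection{Auctions for Private Data}
Fallah et al.\ \cite{FMMO24} study Bayesian-optimal data acquisition for i.i.d.\ data, whereas our bits are worst-case. Costs that themselves reveal the data are treated in \cite{GR11,FL12,NVX14}, and we do not address them. Our auctions rely on Myerson's theory \cite{Mye81} and on envy-free benchmarks in the style of Hartline and Yan \cite{HY11}. The budgeted auction weights prices exponentially, as McSherry and Talwar do \cite{MT07}. It computes each seller's offer with her own bid replaced by zero, as Anari, Goel and Nikzad do \cite{AGN14}.

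\section{Preliminaries}

A database is a vector $b\in\{0,1\}^n$ with sum $s$. We write $\Pr_b$ for the distribution of an algorithm's output $\hat s\in\bR$ on input $b$.

\subsection{Differential Privacy}

\begin{definition}
Let $\eps\in[0,\infty]^n$. An algorithm is \emph{$\eps$-private} if $\Pr_b[E]\le e^{\eps_i}\Pr_{b'}[E]$ for every event $E$ and all $b,b'$ that differ only in coordinate $i$. A level $\eps_i=\infty$ imposes no constraint.
\end{definition}

Write $\eps(S)=\sum_{i\in S}\eps_i$. Let $\eps_{(1)}\le\cdots\le\eps_{(n)}$ be the sorted levels, and put
\[
D_j(\eps)=\eps_{(1)}+\cdots+\eps_{(j)}.
\]
The variable $\Lap(\sigma)$ is symmetric, with $\Pr[\Lap(\sigma)\ge x]=\frac12e^{-x/\sigma}$ for $x\ge0$.

\begin{fact}[\cite{DMNS06}; see also \cite{GR11}]\label{fact:dp}
If an algorithm is $\eps$-private and $b,b'$ agree outside $S$, then $\Pr_b[E]\le e^{\eps(S)}\Pr_{b'}[E]$. Post-processing preserves $\eps$-privacy. Releasing $\sum_i a_ib_i+\Lap(\sigma)$ is private with levels $|a_i|/\sigma$.
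\end{fact}

\subsection{Accuracy}

We say that $\eps$ \emph{supports} an accuracy guarantee if some $\eps$-private algorithm meets it. Accuracy $(k,\beta/2)$ in each tail implies $(k,\beta)$-accuracy, which implies accuracy $(k,\beta)$ in each tail. Throughout,
\[
w=\lceil 2k\rceil,\qquad \Lambda=2\ln\frac1{2\gamma}.
\]
A \emph{window} is a set of $w$ consecutive integers. The integers at distance less than $k$ from a real number lie in one window. Conversely, the midpoint of a window is at distance at most $(w-1)/2<k$ from each of its members. In particular, if $w>n$ then the constant output $n/2$ never fails.

\subsection{Mechanism Design}

We use the insensitive value model of \cite{GR11}, with linear costs. Individual $i$ has a value $v_i\ge0$. From the reported values, a mechanism chooses finite levels $\eps(v)$, payments $p(v)$, and an $\eps(v)$-private algorithm to run on $b$. Individual $i$ has utility $p_i-v_i\eps_i$.

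\begin{definition}
A mechanism is \emph{truthful} if reporting $v_i$ maximizes $i$'s utility whatever the others report. It is \emph{individually rational} if this utility is always nonnegative. An outcome $(\eps,p)$ is \emph{envy-free} if $p_i-v_i\eps_i\ge p_j-v_i\eps_j$ for all $i,j$.
\end{definition}

\begin{remark}
In \cite{GR11}, costs are charged at the least levels $\eps'\le\eps$ that the algorithm satisfies. Our auctions can be made to satisfy $\eps'=\eps$. Apply independent randomized response at level $\eps_i-\eps_i'$ to each bit, and encode the answers as an offset in $[0,k-\frac{w-1}2)$ added to the output. Our outputs are midpoints of windows, so the offset can be decoded and does not affect accuracy.
\end{remark}

\section{Characterizing Accurate Purchases}

We begin with matching necessary and sufficient conditions for accuracy in each tail. We then find the exact threshold for $(k,\beta)$-accuracy, and finally consider $(k,\beta)$-accuracy for arbitrary purchases. Incentives play no role in this section.

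\subsection{Accuracy in Each Tail}

\begin{theorem}\label{thm:necessary}
Let $w\le n$, and suppose that $\eps$ supports accuracy $(k,\gamma)$ in each tail. Then:
\begin{enumerate}
\item $\gamma\,(e^{\eps(S)}+e^{\eps(T)})\ge1$ for all disjoint $S,T\subseteq[n]$ with $|S|+|T|=w$.
\item If $w<n$, then $D_{w+1}(\eps)\ge\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b^0,b^1,b^2$ be the indicator vectors of $\emptyset$, $S$ and $S\cup T$. Since $k\le w-k$, Fact \ref{fact:dp} gives
\[
1=\Pr_{b^1}[\hat s\ge k]+\Pr_{b^1}[\hat s<k]
\le e^{\eps(S)}\Pr_{b^0}[\hat s\ge k]+e^{\eps(T)}\Pr_{b^2}[\hat s\le w-k].
\]
The last two probabilities are at most $\gamma$, which proves the first claim.

For the second we may assume that $\eps_{(w)}$ is finite. Deal the individuals of ranks $w,w-1,\ldots,1$ alternately to $S$ and $T$. Then $0\le\eps(S)-\eps(T)\le\eps_{(w)}$. The first claim gives $2\gamma e^{\eps(S)}\ge1$, so $\Lambda\le2\eps(S)\le D_w+\eps_{(w)}\le D_{w+1}$.
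\end{proof}

The same condition with $w$ in place of $w+1$ is sufficient.

\begin{theorem}\label{thm:sufficient}
Let $w\le n$ and $0<\gamma<1/2$. If $D_w(\eps)\ge\Lambda$, then $\eps$ supports accuracy $(k,\gamma)$ in each tail.
\end{theorem}

\begin{proof}
Capping all levels at $\Lambda$ preserves the hypothesis, so assume they are finite. Let $\tau=\eps_{(w)}>0$ and $a_i=\min(1,\eps_i/\tau)$. Compute
\[
Y=\sum_{i=1}^n\Big(a_ib_i+\frac{1-a_i}2\Big)+\Lap(1/\tau),
\]
which is $\eps$-private by Fact \ref{fact:dp}. The sum differs from $s$ by at most
\[
\frac12\sum_i(1-a_i)=\frac w2-\frac{D_w}{2\tau}.
\]
So each of the events $Y\ge s+w/2$ and $Y\le s-w/2$ has probability at most $\frac12e^{-D_w/2}\le\gamma$. Output the point $\hat s$ of $\mathbb Z+\frac{w-1}2$ nearest to $Y$. If $Y<s+w/2$ then $\hat s\le s+\frac{w-1}2<s+k$, and likewise for the other tail.
\end{proof}

\begin{corollary}\label{cor:width}
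For $0<\gamma<1/2$, let $W_\gamma(\eps)$ be the least $j$ with $D_j(\eps)\ge\Lambda$, or $n+1$ if there is none. The least width that $\eps$ supports with probability $\gamma$ in each tail is $W_\gamma(\eps)-1$ or $W_\gamma(\eps)$. For $\beta<1/2$, the least width at which $\eps$ supports $(k,\beta)$-accuracy lies between $W_\beta(\eps)-1$ and $W_{\beta/2}(\eps)$.
\end{corollary}

\subsection{The Exact Threshold}

Under $(k,\beta)$-accuracy, an algorithm may divide its failure probability between the two tails differently on different databases. We now find the best division for a multi-unit purchase. In this subsection $\eps\in(0,\infty)$ is a single number. We suppose that $z$ individuals have level $0$ and the other $n-z$ have level $\eps$. We take $z<w$; otherwise Theorem \ref{thm:necessary} rules out every $\beta<1/2$.

Let $X$ have the Tulap density $f(y)=\tanh(\eps/2)\,e^{-\eps|[y]|}$, where $[y]$ is the integer nearest to $y$. Let $F$ be its distribution function. The density is symmetric and nonincreasing in $|y|$. The ratio $f(y+1)/f(y)$ equals $e^\eps$ for almost every $y<-\frac12$, and $e^{-\eps}$ for almost every $y>-\frac12$. Hence
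\begin{equation}\label{eq:shift}
F(y+1)=e^\eps F(y)\quad(y\le-\tfrac12),\qquad
1-F(y+1)=e^{-\eps}(1-F(y))\quad(y\ge-\tfrac12).
\end{equation}
Suppose $b,b'$ differ in one bit of level $\eps$. Apply privacy to $E$ if $y\le-\frac12$, and to its complement otherwise. By \eqref{eq:shift},
\begin{equation}\label{eq:step}
\Pr_b[E]\le F(y)\quad\Longrightarrow\quad\Pr_{b'}[E]\le F(y+1)\qquad(-\infty\le y\le\infty).
\end{equation}

Define
\[
\rho_t(x,y)=F(x-w+t)+F(-y-t),\qquad R(x,y)=\max\{\rho_0(x,y),\rho_z(x,y)\}.
\]
Set $\theta_{-1}=-\infty$. Given $\theta_{j-1}$, let $\theta_j\in(-\infty,\infty]$ be the solution of
\begin{equation}\label{eq:rec}
R(\theta_{j-1},\theta_j)=\beta .
\end{equation}
The function $R$ is continuous and strictly decreasing in its second argument. So for $0<\beta<1$ the solution is unique, and it exists exactly when $F(\theta_{j-1}-w+z)\le\beta$. If it does not exist, the sequence stops.

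\begin{theorem}\label{thm:exact}
Let $0\le z<w\le n$ and $0<\beta<1$, and put $L=\lfloor n/w\rfloor$. The purchase of $\eps$ from $n-z$ individuals and nothing from the others supports $(k,\beta)$-accuracy if and only if $\theta_L$ exists.
\end{theorem}

\begin{proof}
We make two observations. First, $\theta_0$ is finite, and $R$ is increasing in its first argument. By induction the $\theta_j$ are nondecreasing.

Second, $\rho_t(\theta_{j-1},\theta_j)$ is the probability that $X$ misses the interval $(\theta_{j-1}-w+t,\ \theta_j+t]$. For a bounded interval of fixed length, this probability is a nondecreasing function of the distance from its center to $0$. Its maximum over $t\in[0,z]$ is therefore attained at
\begin{equation}\label{eq:tj}
t_j=\begin{cases}0&\text{if }\theta_{j-1}+\theta_j\le w-z,\\ z&\text{otherwise,}\end{cases}
\end{equation}
and equals $\beta$. The same holds when one endpoint is infinite, since the probability is then monotone in $t$. By the first observation, $0=t_0\le t_1\le\cdots$.

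\emph{Sufficiency.} Suppose $\theta_L$ exists. For integers $r$, put $c(r)=r+\theta_{\lfloor r/w\rfloor}$ if $0\le r\le n$. Put $c(r)=-\infty$ if $r<0$, and $c(r)=\infty$ if $r>n$. This sequence is nondecreasing. Let $Y$ be the sum of the purchased bits plus $X$, which has the required privacy. Find the least $r$ with $Y\le c(r)$, and output the midpoint of $\{r,\ldots,r+w-1\}$.

This window contains $s$ exactly when $c(s-w)<Y\le c(s)$. Let $j=\lfloor s/w\rfloor$, and let $t\in[0,z]$ be the sum of the unpurchased bits. Then $Y=s-t+X$, so the window misses $s$ with probability $\rho_t(\theta_{j-1},\theta_j)\le\beta$.

\emph{Necessity.} Suppose $\theta_J$ is the first term that does not exist, where $1\le J\le L$. Then $F(\theta_{J-1}-w+z)>\beta$. Define $t_j$ by \eqref{eq:tj} for $j<J$, and set $t_J=z$. Choose databases $b^0\le b^1\le\cdots\le b^J$ such that $b^j$ has $t_j$ ones among the unpurchased bits and $jw-t_j$ ones among the purchased bits. This is possible because both counts are nondecreasing and $Jw-z\le n-z$.

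Assume that a private $(k,\beta)$-accurate algorithm exists. We show by induction that
\begin{equation}\label{eq:under}
\Pr_{b^j}[\hat s\le jw-k]\ge F(\theta_{j-1}-w+t_j)\qquad(0\le j\le J).
\end{equation}
For $j=0$ the right side is $0$. Suppose \eqref{eq:under} holds for some $j<J$. Accuracy at $b^j$ and the equation $\rho_{t_j}(\theta_{j-1},\theta_j)=\beta$ give
\[
\Pr_{b^j}[\hat s\ge jw+k]\le F(-\theta_j-t_j).
\]
Passing to $b^{j+1}$ changes $w-t_{j+1}+t_j$ purchased bits, and the other bits do not affect the output. By \eqref{eq:step},
\[
\Pr_{b^{j+1}}[\hat s\ge jw+k]\le F(-\theta_j+w-t_{j+1}).
\]
Taking complements and using $jw+k\le(j+1)w-k$ gives \eqref{eq:under} for $j+1$. At $j=J$ the right side of \eqref{eq:under} exceeds $\beta$, a contradiction.
\end{proof}

The optimal form of \cite[Theorem 3.1]{GR11} follows from the case $z=0$.

\begin{corollary}\label{cor:threshold}
Let $w\le m\le n$ and $0<\beta<1$, and put $L=\lfloor m/w\rfloor$. Let $\eps^*$ be the infimum of the $\eps>0$ for which \eqref{eq:rec}, with $z=0$, defines $\theta_L$.
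\begin{enumerate}
\item Every $(k,\beta)$-accurate algorithm has $\eps_i\ge\eps^*$ for at least $n-m+1$ individuals.
\item This is false for every threshold larger than $\eps^*$.
\item If $\beta<1/2$ and $\lambda=\ln\big(\frac1\beta\cos\frac\pi{L+2}\big)$, then $\frac{2\lambda}{w+1}\le\eps^*\le\frac{2\lambda}w$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $m$ individuals have levels below $\eps^*$, fix all other bits to $0$. We obtain an accurate algorithm on $m$ bits with a common level below $\eps^*$, contradicting Theorem \ref{thm:exact}. For the second claim, pick $\eps$ below the proposed threshold for which $\theta_L$ exists. Run the algorithm of Theorem \ref{thm:exact} on $m$ bits, and add the exact sum of the others.

For the third claim, we first show that
\begin{equation}\label{eq:product}
F(y)F(-y-w)\le\tfrac14e^{-w\eps}\quad(y\in\bR),\qquad
F(y)F(-y-w)\ge\tfrac14e^{-(w+1)\eps}\quad(-w\le y\le0).
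\end{equation}
If $-w\le y\le0$, write $y=y_0-i$ with $i\in\{0,\ldots,w\}$ and $|y_0|\le\frac12$. By \eqref{eq:shift} the product is $e^{-w\eps}F(y_0)(1-F(y_0))$. Since $F(-\frac12)=1/(1+e^\eps)$, the factor $F(y_0)(1-F(y_0))$ lies between $e^\eps/(1+e^\eps)^2\ge\frac14e^{-\eps}$ and $\frac14$. If $y>0$, the product is $e^{-w\eps}F(y)(1-F(y))$. The case $y<-w$ is symmetric.

Put $u_j=F(-\theta_j)$ and $l_j=F(\theta_{j-1}-w)$. The recursion reads $u_0=\beta$ and $u_j=\beta-l_j$, and it continues as long as $l_j\le\beta$. For comparison, let
\[
\phi=\frac\pi{L+2},\qquad a=\tfrac12e^{-\lambda},\qquad
\bar u_j=a\,\frac{\sin((j+2)\phi)}{\sin((j+1)\phi)}\quad(0\le j\le L).
\]
Then $\bar u_0=2a\cos\phi=\beta$ and $\bar u_j=\beta-a^2/\bar u_{j-1}$. Also $\bar u_j>0$ for $j<L$, and $\bar u_L=0$.

If $w\eps\ge2\lambda$, then \eqref{eq:product} gives $u_{j-1}l_j\le a^2$. By induction $u_j$ is defined and $u_j\ge\bar u_j$ for all $j\le L$, so $\theta_L$ exists.

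Now suppose that $(w+1)\eps<2\lambda$ and $\theta_L$ exists. For $1\le j\le L$, both $u_{j-1}$ and $l_j$ are below $\frac12$, so $0\le\theta_{j-1}\le w$. Then \eqref{eq:product} gives $u_{j-1}l_j>a^2$. By induction $u_j<\bar u_j$ for $1\le j\le L$. Hence $u_L<0$, which is impossible.
\end{proof}

To compare with \cite{GR11}, let $0<\alpha<1$ with $\alpha n\ge3$ an integer, and take $k=\alpha n/4$, $\beta=1/3$ and $m=\alpha n+1$. Then $L=2$. So at least $(1-\alpha)n$ individuals must have
\[
\eps_i\ \ge\ \frac{2\ln(9/2)}{\alpha n+3},
\]
and no threshold above $2\ln(9/2)/(\alpha n)$ is valid.

The constant $2\ln(9/2)=3.008\ldots$ remains sharp as $\alpha n\to\infty$ if all levels must be below $1$. Indeed, adding $\Lap(2)$ to the sum of the other bits costs only $2\ln(1/\eta)$ in error and $\eta$ in failure probability, for any $\eta\in(0,1)$.

\subsection{Arbitrary Purchases}

We return to vectors $\eps$. The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, no efficient criterion extends Theorem \ref{thm:exact} to all vectors or decides between the two values in Corollary \ref{cor:width}.

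\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether a rational $\eps\in(0,1)^n$ supports $(n/2,1/3)$-accuracy. The same holds for accuracy $(n/2,1/3)$ in each tail.
\end{theorem}

\begin{proof}
Let $D=\eps([n])$, and let $x_0$ be the largest subset sum $\eps(S)$ that is at most $D/2$. We claim that for $k=n/2$ the least failure probability, in either sense, is
\[
\gamma^*=1/(e^{x_0}+e^{D-x_0}).
\]
Theorem \ref{thm:necessary} gives the lower bound. For the upper bound, note that no subset sum lies in $(x_0,D-x_0)$. Define $q(x)=\gamma^*e^x$ on $[0,x_0]$ and $q(x)=1-\gamma^*e^{D-x}$ on $[D-x_0,D]$. We have $q\le\frac12$ on the first interval and $q\ge\frac12$ on the second. So $\ln q$ and $\ln(1-q)$ are $1$-Lipschitz on each interval. Across the gap, both change by exactly its length $D-2x_0$.

It is therefore $\eps$-private to output $(n+1)/2$ with probability $q(\sum_i\eps_ib_i)$, and $(n-1)/2$ otherwise. This algorithm can fail only when $s\in\{0,n\}$, and then fails with probability $\gamma^*$. The claim follows.

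Now take an instance $a_1,\ldots,a_n$ of the NP-complete problem \textsc{Partition} \cite{Kar72}, consisting of positive integers with sum $2M$. Compute a rational $c$ with $\ln\frac32-\frac1{40M^2}\le c<\ln\frac32$, and set $\eps_i=ca_i/M$. If some subset sums to $M$, then $\gamma^*=\frac12e^{-c}>\frac13$. Otherwise
\[
\gamma^*\le\frac{e^{-c}}{2\cosh(c/M)}\le\frac13,
\]
because $c\ge0.38$ and $\ln\cosh(c/M)\ge c^2/(4M^2)\ge1/(40M^2)$.
\end{proof}

The obstacle disappears if we give up a small fraction of the accuracy, because a bounded number of distinct levels then suffices.

\begin{theorem}\label{thm:scheme}
Fix rational $\beta\in(0,1/2)$ and $\delta>0$. There are constants $G,k_0$ such that for every $n$ and every integer $k\ge k_0$, there are a set $\Gamma\ni0$ of at most $G$ levels and a permutation-invariant set $\cR\subseteq\Gamma^n$ with the following properties.
\begin{enumerate}
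\item Every vector in $\cR$ supports $((1+\delta)k,\beta)$-accuracy.
\item If $\eps$ supports $(k,\beta)$-accuracy, then rounding each $\eps_i$ down to $\Gamma$ gives a vector in $\cR$.
\item In polynomial time one can compute $\Gamma$, test membership in $\cR$, and construct the algorithm promised by the first property.
\end{enumerate}
\end{theorem}

Trying $k=k_0,k_0+1,\ldots$ until the rounded vector lies in $\cR$ gives the approximation scheme announced in the introduction.

\begin{proof}
It suffices to prove the theorem with $1+7\delta$ in place of $1+\delta$, for $\delta\le\frac12$. Let $A$ be $\eps$-private and $(k,\beta)$-accurate. We transform $A$ in three steps into an algorithm for the rounded vector. We may assume $w\le n$, since otherwise a constant output will do. Note that $w=2k$.

\emph{Step 1: lowering the failure probability.} Fix $a>0$ with $c:=1-2\beta e^a>0$, and let $Z=\{i:\eps_i<a/w\}$. If $|Z|\ge w$, then Theorem \ref{thm:necessary} with $S\subseteq Z$ and $T=\emptyset$ gives $1\le\beta(e^a+1)<1$. So $|Z|<w$ and $\eps(Z)\le a$.

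For a database $b$, let $\sigma=\sum_{i\notin Z}b_i$ and
\[
I_b=(\sigma+|Z|-k,\ \sigma+k)\subseteq(s-k,\ s+k).
\]
This is the set of outputs that are accurate both when the bits of $Z$ are all set to $0$ and when they are all set to $1$. By Fact \ref{fact:dp}, $\Pr_b[I_b]\ge c$. Put $h_b(y)=\max\{0,\,1-\mathrm{dist}(y,I_b)/(\delta k)\}$. For a constant $\kappa>0$, let $A_1(b)$ have density
\[
\frac{1+\kappa h_b(y)}{1+\kappa\,\E[h_b(A(b))]}
\]
with respect to the distribution of $A(b)$. Since $h_b(y)=0$ when $|y-s|\ge(1+\delta)k$, the algorithm $A_1$ is $((1+\delta)k,\beta_1)$-accurate with $\beta_1=\beta/(1+\kappa c)<\beta$.

Changing bit $i$ leaves $h_b$ unchanged if $i\in Z$. Otherwise it changes $h_b$ pointwise by at most $1/(\delta k)\le2\eps_i/(a\delta)$. It moves the distribution of $A(b)$ by at most $\eps_i$ in total variation. Hence $A_1$ is private with levels $(1+\kappa+4\kappa/(a\delta))\eps_i$. Fix $\kappa$ so that these are at most $e^{\delta/4}\eps_i$.

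\emph{Step 2: grouping the levels.} Fix constants $0<\eta\le a\le K$ with $e^\eta\beta_1+e^{-\delta K}\le\beta$. Let $\Gamma$ consist of $0$ and rationals $g_1<\cdots<g_{G-1}$ such that
\[
0<g_1\le\eta/w,\qquad g_{j+1}\le e^{\delta/4}g_j,\qquad 2K/k\le g_{G-1}\le4K/k .
\]
We take each $g_j$ to be a constant multiple of $1/k$, so that $G$ depends only on $\beta$ and $\delta$. Let $Z'=\{i:\eps_i<g_1\}$ and $H=\{i:\eps_i\ge g_{G-1}\}$. Split the other individuals into classes $C_j=\{i:g_j\le\eps_i<g_{j+1}\}$, and let $s_j$ be the sum of the bits in $C_j$. Since $Z'\subseteq Z$, we have $\eps(Z')\le\eta$.

Let $A_2$ set the bits of $Z'\cup H$ to $0$, permute the bits of each class uniformly at random, and run $A_1$. Its output distribution depends only on the counts $s_j$, and its level on $C_j$ is at most $x_j:=e^{\delta/2}g_j$. By Fact \ref{fact:dp}, for all counts and each integer $t\in[0,|Z'|]$,
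\begin{equation}\label{eq:A2}
\Pr\Big[\,\Big|A_2-\sum_js_j-t\Big|\ge(1+\delta)k\Big]\le e^\eta\beta_1 .
\end{equation}

\emph{Step 3: restoring privacy.} Let $s_j'=\lfloor e^{-\delta}s_j+U_j\rfloor$, where the $U_j$ are independent and uniform on $[0,1)$. Output
\[
e^\delta A_2(s')+\sum_{i\in H}b_i+\Lap(k/K).
\]
Apply \eqref{eq:A2} to $s'$ with $t=\lfloor e^{-\delta}\sum_{i\in Z'}b_i\rfloor$. Except with probability $e^\eta\beta_1+e^{-\delta K}\le\beta$, the error is less than $e^\delta((1+\delta)k+G)+\delta k$. This is at most $(1+7\delta)k$ once $k\ge G/\delta$.

The output has level $0$ on $Z'$ and level $K/k\le g_{G-1}/2$ on $H$. For $C_j$, condition on the other rounded counts. The probability of any event is then the linear interpolation, at the point $e^{-\delta}s_j$, of a sequence that is either zero or has consecutive ratios in $[e^{-x_j},e^{x_j}]$. In the latter case the logarithm of the interpolant has slope at most $e^{x_j}-1\le x_je^{x_j}$ in absolute value. For $k\ge k_0$ we have $x_j\le\delta/4$. So the level on $C_j$ is at most $e^{-\delta}x_je^{x_j}\le e^{-\delta/4}g_j$.

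\emph{The set $\cR$.} For each $g\in\Gamma$ fix a rational $r_g$ of $O(\log 2k)$ bits with $e^{-\delta/4}g\le\ln r_g\le g$. Put a vector of $\Gamma^n$ in $\cR$ if it supports $((1+7\delta)k,\beta)$-accuracy after each level $g$ is lowered to $\ln r_g$. The first property is immediate, and Steps 1--3 prove the second.

For the third, we may average any algorithm over permutations of individuals with equal levels. We may also assume that it outputs the midpoint of a window starting in $\{0,\ldots,n\}$. It is then a table of at most $(n+1)^{G+1}$ probabilities, indexed by the counts at each level and the window. Privacy and accuracy are rational linear constraints on this table, so linear programming applies.
\end{proof}

\section{Deriving Truthful Mechanisms}

We now use these characterizations to design auctions. Fix $0<\gamma<1/2$. When $\eps_1\le\cdots\le\eps_n$, we write $\eps_0=0$ and $d_j=\eps_{j+1}-\eps_j\ge0$. Then
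\begin{equation}\label{eq:layers}
\eps_i=\sum_{j=0}^{i-1}d_j,\qquad D_m(\eps)=\sum_{j=0}^{m-1}(m-j)\,d_j .
\end{equation}

\subsection{Maximizing Accuracy on a Budget}

Suppose that payments may total at most $B>0$. Our benchmark is
\[
V(v)=\min\Big\{\,n-|S|+\frac{\Lambda\,\xi\,|S|}B\ :\ S\subseteq[n],\ \xi\ge0,\ v_i\le\xi\text{ for all }i\in S\Big\}\le n .
\]
The expression is the width obtained by spending the budget evenly on $S$ at unit price $\xi$. Our auction spreads the budget over many prices, so that no single bid matters much. For $t\in[n]$ define
\[
\xi_t=\frac{tB}{\Lambda n},\qquad N_t(v)=|\{i:v_i\le\xi_t\}|,\qquad
\ell_t(v)=n-N_t(v)+\frac tnN_t(v),
\]
and let $\mu_t(v)=e^{-\sqrt{\ell_t(v)}}\big/\sum_{t'}e^{-\sqrt{\ell_{t'}(v)}}$.

\begin{algorithm}[H]
\textbf{SmoothQuery}$(v,b,B,\gamma)$:
\begin{algorithmic}
\STATE \textbf{Let} $v^i$ be $v$ with entry $i$ replaced by $0$, and let $q_{it}=\mu_t(v^i)B/(\xi_tN_t(v^i))$.
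\STATE \textbf{Buy} $\eps_i=\sum_{t:\,v_i\le\xi_t}q_{it}$ from each $i$.
\STATE \textbf{Pay} each $i$ the amount $p_i=\sum_{t:\,v_i\le\xi_t}\xi_tq_{it}$.
\STATE \textbf{Output} the estimate of Theorem \ref{thm:sufficient} at width $W=W_\gamma(\eps)$, or $n/2$ if $W=n+1$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:budget}
SmoothQuery is truthful and individually rational, and pays at most $B$. For every $v$, it is $(W/2,\gamma)$-accurate in each tail, with
\[
W\le V+O\big(\sqrt{V+1}\,\ln(V+2)\big).
\]
Here $V=V(v)$, and the implied constant is absolute.
\end{theorem}

\begin{proof}
Individual $i$ faces offers to sell $q_{it}$ units at unit price $\xi_t$. The offers do not depend on her report, and a truthful report accepts exactly those with nonnegative profit. This gives truthfulness and individual rationality.

Omit the argument $v$, and let $\ell=\min_t\ell_t$. Note that $\ell_t\ge t\ge1$. Passing from $v$ to $v^i$ lowers each $\ell_t$ by an amount in $[0,1]$, and so lowers $\sqrt{\ell_t}$ by at most $1/\sqrt\ell$. If $v_i\le\xi_t$, it leaves $N_t$ and $\ell_t$ unchanged. Therefore
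\begin{equation}\label{eq:stable}
e^{-1/\sqrt\ell}\mu_t\le\mu_t(v^i)\le\mu_t\qquad\text{whenever }v_i\le\xi_t .
\end{equation}
The payments at price $\xi_t$ thus total at most $\mu_tB$, and the budget is respected.

Next, $\ell\le V+1$. Let $(S,\xi)$ attain $V$, and put $x=\Lambda\xi/B$. If $x\ge1$ then $V\ge n=\ell_n$. Otherwise take $t=\lfloor nx\rfloor+1$. Then $N_t\ge|S|$, so $\ell_t\le n-|S|+\frac tn|S|\le V+1$.

Let $h=(\sqrt\ell+2\ln\ell)^2$ and $T=\{t:\ell_t\le h\}$. Since $\ell_t\ge t$,
\[
\sum_{t\notin T}e^{-\sqrt{\ell_t}}\le\sum_{t\ge1}e^{-\sqrt{\max(h,t)}}
=O\big(he^{-\sqrt h}\big)=O(1/\ell)\,e^{-\sqrt\ell}.
\]
Hence $\mu(T)=\sum_{t\in T}\mu_t$ satisfies $1/\mu(T)=1+O(1/\ell)$. Put
\[
m=\big\lceil he^{1/\sqrt\ell}/\mu(T)\big\rceil=\ell+O(\sqrt\ell\,\ln2\ell).
\]
It remains to show that $W\le m$, and we may assume $m\le n$. For $t\in T$ let $j_t=n-N_t$. Since $\ell_t\le h<m\le n$, we have $N_t\ge1$, and $B/(\xi_tN_t)=\Lambda/(\ell_t-j_t)$. Among any $m$ individuals, at least $m-j_t$ accept price $\xi_t$. By \eqref{eq:stable},
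\[
D_m(\eps)\ge\Lambda e^{-1/\sqrt\ell}\sum_{t\in T}\mu_t\,\frac{m-j_t}{\ell_t-j_t}
\ge\Lambda e^{-1/\sqrt\ell}\mu(T)\,\frac mh\ge\Lambda .\qedhere
\]
\end{proof}

We justify the benchmark in two ways. First, it bounds every envy-free outcome, with any number of prices and any estimator.

\begin{proposition}\label{prop:envy}
Suppose an outcome $(\eps,p)$ is envy-free and individually rational at $v$, and pays at most $B$. If $\eps$ supports accuracy $(k,\gamma)$ in each tail, then $V(v)\le w+1$.
\end{proposition}

\begin{proof}
Let $m=w+1$, and suppose that $V>m$. Then $m<n$. Adding two envy constraints shows that $\eps_i<\eps_j$ implies $v_i\ge v_j$. So we may order the individuals with $\eps$ nondecreasing and $v$ nonincreasing. With $p_0=0$, envy-freeness and individual rationality give $p_{j+1}-p_j\ge v_{j+1}d_j$. The definition of $V$ gives $(n-j)v_{j+1}\ge\frac B\Lambda(V-j)$. By \eqref{eq:layers} and Theorem \ref{thm:necessary},
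\[
\sum_ip_i\ge\sum_{j<m}(n-j)v_{j+1}d_j>\frac B\Lambda\sum_{j<m}(m-j)d_j=\frac B\Lambda D_m(\eps)\ge B,
\]
a contradiction.
\end{proof}

Second, for i.i.d.\ values it bounds every truthful mechanism, even one that is designed for the distribution and meets the budget only on average.

\begin{proposition}\label{prop:bayes}
Let $v_1,\ldots,v_n$ be i.i.d., and let $0\le\delta\le1/4$. Suppose a truthful, individually rational mechanism has expected total payment at most $B$. Suppose also that, with probability at least $1-\delta$ over $v$, its algorithm is $(k,\gamma)$-accurate in each tail. Then
\[
\E[V(v)]\le\frac{w+O(\sqrt{w\ln2w})}{1-\delta}.
\]
\end{proposition}

\begin{proof}
Let $m=w+1$, $M=m+4\sqrt{m\ln m}$ and $\bar V=\E[V]$. We may assume $\bar V>M$, and so $M<n$. Write $v_i=Q(U_i)$, with $Q$ nonincreasing and the $U_i$ independent and uniform on $[0,1]$. Let $T=\{i:U_i\le M/n\}$. A Chernoff bound gives $\Pr[|T|<m]\le e^{-(M-m)^2/(2M)}\le1/m$. By Theorem \ref{thm:necessary},
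\begin{equation}\label{eq:top}
\E\Big[\sum_{i\in T}\eps_i\Big]\ge(1-\delta-1/m)\,\Lambda .
\end{equation}

Let $I$ be $[0,\xi)$ or $[0,\xi]$, and put $f=\Pr[v_i\in I]$. Taking $S=\{i:v_i\in I\}$ in the definition of $V$ gives $\bar V\le n(1-f)+\Lambda\xi nf/B$. Since $\bar V>M$,
\begin{equation}\label{eq:price}
\xi f\ge\frac B{\Lambda n}\big(\bar V-n(1-f)\big)_+
\ge\frac{B\bar V}{\Lambda M}\Big(\frac Mn-(1-f)\Big)_+
=\frac{B\bar V}{\Lambda M}\Pr[v_i\in I,\ i\in T].
\end{equation}

Let $a_i(x)$ be the expected level of individual $i$ when she reports $x$. By Myerson's payment identity \cite{Mye81} and individual rationality, $a_i$ is nonincreasing, and her expected payment at $x$ is at least
\[
xa_i(x)+\int_x^\infty a_i(y)\,dy=\int_0^\infty\xi(u)\,\mathbf 1[x\in I_u]\,du .
\]
Here $I_u=\{x:a_i(x)>u\}$, and $\xi(u)$ is its right endpoint. Average over $x=v_i$, apply \eqref{eq:price} to each $I_u$, and sum over $i$. This gives $B\ge\frac{B\bar V}{\Lambda M}\E[\sum_{i\in T}\eps_i]$. By \eqref{eq:top}, $\bar V\le M/(1-\delta-1/m)$.
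\end{proof}

Thus, for accuracy in each tail, a single well-chosen price is asymptotically the right benchmark, and SmoothQuery attains it without a prior. The FairQuery auction of \cite{GR11} does not attain it. Suppose $m\le n/(1+\Lambda)$ individuals have very large values and the rest have value $0$. Then $V\le m$. FairQuery buys $1/m$ from each of the rest, so by Theorem \ref{thm:necessary} any estimator using its purchase has width at least $(1+\Lambda)m-1$.

\begin{remark}\label{rem:twosided}
For $(k,\beta)$-accuracy with $\beta<1/2$, run SmoothQuery with $\gamma=\beta/2$ and apply the two propositions with $\gamma=\beta$. Multiplying $\Lambda$ by a factor larger than $1$ multiplies $V$ by at most that factor. So the guarantees hold with an extra factor of $\ln\frac1\beta\big/\ln\frac1{2\beta}$, which tends to $1$ as $\beta\to0$.
\end{remark}

\subsection{Minimizing Payment for a Target Accuracy}

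Now let the values be independent, but not necessarily identically distributed. Suppose $v_i$ has a known, continuous, positive density $f_i$ on $[0,h_i]$, with distribution function $F_i$. Reports are restricted to these intervals. Let $\varphi_i$ be the ironed version of the virtual cost $x+F_i(x)/f_i(x)$. It is nonnegative and nondecreasing.

\begin{fact}[Myerson \cite{Mye81}, stated for procurement]\label{fact:myerson}
Every truthful, individually rational mechanism satisfies $\E[\sum_ip_i]\ge\E[\sum_i\varphi_i(v_i)\eps_i(v)]$. Conversely, suppose each $\eps_i(v)$ is bounded, is nonincreasing in $v_i$, and depends on $v_i$ only through $\varphi_i(v_i)$. Then the payments
\[
p_i(v)=v_i\eps_i(v)+\int_{v_i}^{h_i}\eps_i(v_{-i},x)\,dx
\]
give a truthful, individually rational mechanism for which equality holds.
\end{fact}

The following auction is defined for any finite set $\cR$ of purchases.

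\begin{algorithm}[H]
\textbf{VirtualCostAuction}$(v,b,\cR)$:
\begin{algorithmic}
\STATE \textbf{Buy} the $\eps\in\cR$ minimizing $\sum_i\varphi_i(v_i)\eps_i$, breaking ties in a fixed order.
\STATE \textbf{Pay} each individual as in Fact \ref{fact:myerson}.
\STATE \textbf{Output} the estimate of the $\eps$-private algorithm associated with $\eps$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cost}
VirtualCostAuction is truthful and individually rational. Moreover:
\begin{enumerate}
\item Let $m=w+1\le n$. Let $\cR$ consist of the purchases that, for some $0\le j<m$, take nothing from $j$ individuals and $\Lambda/(m-j)$ from each of the others. Then the auction is $(k+\frac12,\gamma)$-accurate in each tail. Its expected payment is at most that of any truthful, individually rational mechanism that is always $(k,\gamma)$-accurate in each tail.
\item Let $\beta,\delta,k$ and $\cR$ be as in Theorem \ref{thm:scheme}. Then the auction is $((1+\delta)k,\beta)$-accurate. Its expected payment is at most that of any truthful, individually rational mechanism that is always $(k,\beta)$-accurate.
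\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that raising $\varphi_i$ to $\varphi_i'>\varphi_i$ changes the purchase from $\eps$ to $\eps'$. Adding the two optimality conditions gives $(\varphi_i'-\varphi_i)(\eps_i'-\eps_i)\le0$. So $\eps_i$ is nonincreasing in $v_i$, and Fact \ref{fact:myerson} applies. For the payment bounds it now suffices to show that, at every $v$, the competitor's purchase $\eps$ has virtual cost at least that of some member of $\cR$.

In the first case, every member of $\cR$ has $D_m=\Lambda$, so accuracy follows from Theorem \ref{thm:sufficient}. Sort the competitor's purchase in increasing order. Let $\eps^j\in\cR$ be the purchase that omits the first $j$ individuals. By \eqref{eq:layers}, coordinatewise,
\[
\eps\ge\sum_{j<m}\frac{(m-j)d_j}\Lambda\,\eps^j .
\]
The coefficients are nonnegative and sum to $D_m(\eps)/\Lambda$, which is at least $1$ by Theorem \ref{thm:necessary}. Virtual costs are nonnegative, so some $\eps^j$ costs no more than $\eps$.

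In the second case, Theorem \ref{thm:scheme} gives the accuracy, and shows that $\eps$ dominates a member of $\cR$.
\end{proof}

Given the virtual costs, both purchases can be found in polynomial time. We enumerate how many individuals receive each level, and give the higher levels to those with lower virtual costs. The first part of the theorem also sharpens the reduction of \cite{GR11}: for accuracy in each tail, restricting attention to multi-unit procurement costs only an additive $1/2$ in error.

\section{Conclusion and Future Directions}

We have found the exact threshold in the Ghosh--Roth trade-off. For arbitrary purchases, we have determined the best error to within $1/2$ in the equal-tailed sense, and asymptotically to within any fixed factor in the original sense. Several questions remain:
\begin{enumerate}
\item We have no formula for the $(k,\beta)$-accuracy of an arbitrary purchase, and the exponent in the running time of Theorem \ref{thm:scheme} grows as $\delta\to0$. Theorem \ref{thm:hard} concerns only the last unit of width. Can the optimal width be found efficiently to within an additive constant?
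\item The factor in Remark \ref{rem:twosided} is about $2.71$ at $\beta=1/3$. Can a prior-free auction remove it for fixed $\beta$?
\item Our auctions assume linear costs. Which purchases are optimal for convex costs?
\item Our auctions do not protect the values $v_i$. In the models where such protection is possible \cite{FL12,NVX14}, what is its exact price?
\end{enumerate}

\end{document}
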